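# Factored cup-i products and the exact order of complexity of Steenrod operations

Claude

*Autonomous unpublished manuscript*

**Abstract.** González-Díaz and Real expressed a higher diagonal approximation in terms of face operators. We give a different integral formula with only $\binom{\min(p,q)}{i}$ elementary tensors in bidegree $(p,q)$. It computes $Sq^d$ of an $n$-cocycle with $\binom nd$ products, where the classical formula has on the order of $n^{2d}$. We obtain similar formulas at all odd primes. As a result, every mod $\ell$ Steenrod operation of degree $d$ can be evaluated on a simplex in $O(n^d)$ steps. We prove that this order is optimal for every nonzero operation, and that every formula written as a sum of monomials has $\Omega(n^{2d})$ terms.

## 1. Known results and new results

### Previous work

The main theorem of González-Díaz and Real [GR1, Theorem 3.1] expands the maps
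$$h_i=AW(t\,SHI)^i:N(X\times X)\to N(X)\otimes N(X)$$
on normalized chains. On an $m$-simplex there are $\binom{m+1}{i+1}$ terms. By [GR2], the number in bidegree $(p,q)$, for $p,q\ge i$, is
$$
\binom{p-\lfloor i/2\rfloor}{\lceil i/2\rceil}\binom{q-\lceil i/2\rceil}{\lfloor i/2\rfloor}. \tag{1}
$$
Thus $Sq^d$ of an $n$-cocycle is a sum of $\binom{\lfloor m/2\rfloor}{d}\binom{\lceil m/2\rceil}{d}$ products, where $m=n+d$. For fixed $d$ this is $\Theta(n^{2d})$.

Later formulas did not lower these counts. Medina-Mardones [M2] proved that the constructions of [St, GR1, MS, BF, M1] are all isomorphic mod 2. The coproducts of Laplante-Anfossi and Williams [LW] also have $\binom{m+1}{i+1}$ terms. The algorithms of [GR2, M1] exploit sparsity and run over pairs of simplices in the support of the cocycle.

At odd primes, explicit formulas appear in [GR3, KM, BM, CM]. They too are sums of monomials in the values of the cocycle. To my knowledge, the order of complexity of evaluating a general Steenrod operation had not been determined.

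### A shorter higher diagonal

For a simplicial module $V$ with faces $\partial_j$, define the *partial boundaries*
$$e_v=\partial_v-\partial_{v-1}+\dots+(-1)^v\partial_0,\qquad e_{-1}=0.$$
Let $f_j=\partial_{j+1}\cdots\partial_k:V_k\to V_j$ be the front face. Tensor products of operators carry no Koszul signs. Put
$$
a_v^0=(-1)^v e_v\otimes e_{v-1},\qquad a_v^1=(-1)^v e_{v-1}\otimes e_v,
$$
$$
\lambda_r^0=\partial_{r+1}f_{r+1},\qquad \lambda_r^1=e_rf_{r+1},\qquad
\pi^\epsilon_{p,q}=\begin{cases}\lambda_p^\epsilon\otimes1&p<q,\\ 1\otimes 1&p=q,\\ 1\otimes\lambda_q^{\epsilon+1}&p>q.\end{cases}
$$
The superscripts on $a,\lambda,\pi$ are labels read mod 2. As in [GR1], $t$ swaps the factors of a cartesian product, and $T$ swaps tensor factors with the Koszul sign.

**Theorem A.** *For $p+q=m+i$, put $r=\min(p,q)$ and $d=r-i$. On $m$-simplices of $X\times Y$, define the $(p,q)$-component of $h_i$ to be zero if $d<0$, and otherwise*
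$$
h_i^{p,q}=(-1)^{d(d+1)/2+r(p-r)}\sum_{1\le v_1<\dots<v_d\le r}\pi^{d}_{p,q}\;a^{d-1}_{v_d}\cdots a^1_{v_2}a^0_{v_1}. \tag{2}
$$
*This defines natural maps $h_i:N(X\times Y;\mathbb Z)\to N(X;\mathbb Z)\otimes N(Y;\mathbb Z)$. They satisfy $h_0(x,y)=x\otimes y$ on vertices and*
$$
\partial h_i-(-1)^ih_i\partial=Th_{i-1}t+(-1)^ih_{i-1},\qquad h_{-1}=0. \tag{3}
$$
*Formula (2) is a sum of $\binom{\min(p,q)}{i}$ elementary tensors. This never exceeds (1), and is strictly smaller when $2\le i<\min(p,q)$. The total over all $i,p,q$ is $F_{m+4}-2$, where $F_j$ is the $j$-th Fibonacci number. The corresponding total in [GR1] is $2^{m+1}-1$.*

Hence $D_i=h_i\Delta$ is a higher diagonal approximation. It is not a regrouping of the classical one. For $i=1$ and $p>q\ge2$, the $p$ classical terms have distinct first factors and distinct second factors, so their sum has tensor rank $p$. Ours has rank at most $q$.

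Our $D_0$ is homotopic to the Alexander–Whitney diagonal but differs from it:
$$D_0[012]=[0]\otimes[012]+([02]-[12])\otimes[12]+[012]\otimes[1].$$
The term $[12]\otimes[12]$ violates the irreducibility axiom of [M2], so that uniqueness theorem does not apply.

### All Steenrod operations

Fix a prime $\ell$ and write $\mathbb F=\mathbb F_\ell$. For $n\geq 1$, let $K_m$ be the space of $\mathbb F$-valued $n$-cocycles on the simplicial complex $\Delta^m$. Then $K$ is the standard model of $K(\mathbb F,n)$, with fundamental cocycle $\iota$.

An $n$-cocycle $c$ on $X$ and a simplex $x\in X_m$ give an element $c_x\in K_m$. The map $x\mapsto c_x$ commutes with faces. It therefore induces a map of fat realizations pulling $\iota$ back to $c$, whether or not $c$ is normalized.

Let $\theta$ be an operation of degree $d$. A *formula for $\theta$ in degree $n$* is a function $Q:K_{n+d}\to\mathbb F$ such that $x\mapsto Q(c_x)$ is always a cocycle representing $\theta[c]$. Equivalently, $Q$ is a cocycle on $K$ representing $\theta[\iota]$. Every natural cochain representative of $\theta$ has this form.

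Let $\mathcal S$ be the set of nonempty proper subsets of $\mathbb Z/\ell$, and put $b(S)=|S|^{-1}\sum_{g\in S}g\in\mathbb F$. Let $\gamma(g,g')$ be $1$ if the representatives of $g,g'$ in $\{0,\dots,\ell-1\}$ have sum at least $\ell$, and $0$ otherwise. For even $d\geq2$, put
$$\omega(g_1,\dots,g_d)=(g_2-g_1)\prod_{j=1}^{d/2-1}\gamma(g_{2j+1}-g_{2j},\,g_{2j+2}-g_{2j+1}).$$
Write $[g\in S]$ for the indicator. A *step* is an application of a face operator, a reading of a value of $c$, or a binary operation on $\mathbb F$.

**Theorem B.** *Let $c$ be an $n$-cocycle and $x$ an $(n+d)$-simplex.*

*(a) For $\ell=2$, a formula for $Sq^d$ is*
$$
\sum_{1\le v_1<\dots<v_d\le n}c(\cdots e_{v_3}e_{v_2-1}e_{v_1}x)\;c(\cdots e_{v_3-1}e_{v_2}e_{v_1-1}x). \tag{4}
$$
*It can be evaluated from $\binom{n+d}{d}$ values of $c$, with $\binom nd$ multiplications and at most $(d+1)\binom{n+d}{d}$ additions.*

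*(b) For $\ell$ odd, $k\ge1$ and $d=2k(\ell-1)$, a formula for $P^k$ is*
$$
(-1)^k\sum_{\substack{S_1,\dots,S_d\in\mathcal S\\ b(S_1)=0}}\omega\big(b(S_1),\dots,b(S_d)\big)\sum_{1\le v_1\le\dots\le v_d\le n}(-1)^{v_1+\dots+v_d}\prod_{g\in\mathbb Z/\ell}c\big(e_{v_d-1+[g\in S_d]}\cdots e_{v_1-1+[g\in S_1]}x\big). \tag{5}
$$

*(c) Every element $\theta$ of degree $d$ in the mod $\ell$ Steenrod algebra has formulas that can be evaluated in $O_\theta(n^d)$ steps.*

For example, the classical formula for $Sq^4$ in degree 20 sums 245,025 products. Formula (4) needs 4,845 multiplications and at most 53,130 additions.

### Optimality

**Theorem C.** *Let $\theta$ be a nonzero element of degree $d\ge1$ in the mod $\ell$ Steenrod algebra.*

*(a) Every deterministic algorithm evaluating a formula for $\theta$ in degree $n$ reads at least $(1-o(1))\binom{n+d}{d}$ values of $c$ in the worst case, as $n\to\infty$.*

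*(b) For $n\ge2d$, every formula for $\theta$ written as a sum of monomials in the values of $c$ has at least $\binom{n+d+1}{2d}\big/\binom{3d}{d}$ monomials.*

Thus **every nonzero Steenrod operation of degree $d$ has evaluation complexity $\Theta(n^d)$**, and no sum of monomials evaluated term by term attains this order. There is an exact counterpart for higher diagonals.

**Proposition D.** *For every natural higher diagonal approximation over $\mathbb Z$ or $\mathbb F_2$, the expansion of $D_i[0,\dots,m]$ in tensors of single faces has at least $\binom{m+1}{i+1}$ terms.*

So the theorem of [GR1] cannot be shortened within its own format. The linear combinations inside the factors of (2) are necessary.

Theorem A counts elementary tensors, and I do not claim that this count is minimal. The optimality statement concerns total cost for a fixed operation as $n$ grows. For fixed $i$ and growing $p,q$, the linear forms in (2) are long, and I claim no saving in total cost there.

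**Origins of the methods.** The operator $e_v$ is the zeroth face of the $v$-fold abelian Kan loop group. Its use here was suggested by the cubical construction of Eilenberg and Mac Lane [EM]. Equivariant maps $\mathcal S\to\mathbb Z/\ell$ are used for power operations in [CM]. Section 5 uses dimension shifting by cross-effects, as in [DP, JM].

## 2. The basic identity

The simplicial identities give
$$
\partial_v=e_v+e_{v-1},\qquad \partial_ue_v=e_v\partial_{u+1}\ \ (u\ge v),\qquad e_{v-1}e_v=0. \tag{6}
$$
The last relation follows from the same cancellation as $\partial^2=0$. On $V_v$ the differential is $\partial=(-1)^ve_v$.

Let $E$ be the degreewise tensor product of $\ell$ simplicial modules indexed by $\mathbb Z/\ell$. On $E_k$ define
$$
a_v^S=(-1)^v\bigotimes_{g\in\mathbb Z/\ell}e_{v-1+[g\in S]},\qquad
\delta_v=(-1)^ve_v^{\otimes\ell}+\sum_{u=v+1}^k(-1)^u\partial_u^{\otimes\ell}.
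$$
Then $\delta_0$ is the differential of $E$. For a word $w=(S_1,\dots,S_d)$ in $\mathcal S$, put
$$M^r(w)=\sum_{1\le v_1\le\dots\le v_d\le r}a^{S_d}_{v_d}\cdots a^{S_1}_{v_1}.$$
The empty word gives the identity.

**Lemma 1.** *On $E_k$ with $k\ge r+d+1$,*
$$
M^r(w)\delta_0-(-1)^d\delta_rM^r(w)=\sum_{j=0}^d(-1)^j\sum_{S\in\mathcal S}M^r(S_1,\dots,S_j,S,S_{j+1},\dots,S_d).
$$

*Proof.* Expanding $\partial_v^{\otimes\ell}=(e_v+e_{v-1})^{\otimes\ell}$ gives
$$\delta_{v-1}-\delta_v=\sum_{S\in\mathcal S}a_v^S. \tag{7}$$
Since $S$ is nonempty, $e_{v-1}^{\otimes\ell}a_v^S=0$. Since $S$ is proper, $a_v^Se_v^{\otimes\ell}=0$. Also $\partial_u^{\otimes\ell}a_v^S=a_v^S\partial_{u+1}^{\otimes\ell}$ for $u\ge v$. Hence
$$\delta_{v-1}a_v^S=-a_v^S\delta_v. \tag{8}$$

The case $d=0$ follows by summing (7). For $d>0$, write $w=(w',S_d)$, so that $M^r(w)=\sum_{v=1}^ra_v^{S_d}M^v(w')$. By (7) and (8),
$$\delta_ra_v^{S_d}=-a_v^{S_d}\delta_v-\sum_{u=v}^r\sum_Sa_u^Sa_v^{S_d}.$$
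The left side of the lemma therefore equals
$$\sum_{v=1}^ra_v^{S_d}\Big(M^v(w')\delta_0-(-1)^{d-1}\delta_vM^v(w')\Big)+(-1)^d\sum_SM^r(w,S).$$
By induction, the first sum gives the terms with $j<d$. The second sum is the term $j=d$. ∎

## 3. Proof of Theorem A

Take $\ell=2$ and $E_k=\mathbb ZX_k\otimes\mathbb ZY_k$, so that $a_v^\epsilon=a_v^{\{\epsilon\}}$. We first work with unnormalized chains.

### Alternating words

For $\eta\in\mathbb Z/2$, put
$$G_d^{r,\eta}=M^r(\eta,\eta+1,\dots,\eta+d-1),$$
and put $G_d^{r,\eta}=0$ for $d<0$. By (6), $a_v^0a_v^1=a_v^1a_v^0=0$, so only strictly increasing indices contribute. In particular, $G_d^{r,\eta}=0$ for $d>r$, and
$$G_{d+1}^{r+1,\eta}=G_{d+1}^{r,\eta}+a_{r+1}^{\eta+d}G_d^{r,\eta}. \tag{9}$$

Apply Lemma 1 to an alternating word. A word with a doubled letter arises from two consecutive values of $j$, and the two contributions cancel. Only the two alternating words remain, so
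$$\delta_rG_d^{r,\eta}-(-1)^dG_d^{r,\eta}\delta_0=-G_{d+1}^{r,\eta}-(-1)^dG_{d+1}^{r,\eta+1}. \tag{10}$$
Equations (9) and (10) also hold trivially for $d=-1$.

### The projections

**Lemma 2.** *Put $\rho^\epsilon=\pi_{p,q}^\epsilon-\pi_{p,q}^{\epsilon+1}$.*

*(a) On $E_{p+1}$, $\ (\partial\otimes1)\pi^\epsilon_{p+1,p}+(1\otimes\partial)\pi^\epsilon_{p,p+1}=\delta_p$.*

*(b) If $p<q$, then on $E_q$, $\ (\partial\otimes1)\pi^{\epsilon+1}_{p+1,q}=(-1)^{p+1+\epsilon}\rho^\epsilon$.*

*(c) If $p<q$, then on $E_{q+1}$, $\ (1\otimes\partial)\pi^\epsilon_{p,q+1}=\pi^\epsilon_{p,q}\delta_p-\rho^\epsilon a^\epsilon_{p+1}$.*

*Proof.* (a) For either $\epsilon$, both sides equal $(-1)^{p+1}(\partial_{p+1}\otimes\partial_{p+1}-e_p\otimes e_p)$.

(b) For every $j$,
$$\lambda_j^0-\lambda_j^1=e_{j+1}f_{j+1}=(-1)^{j+1}\partial f_{j+1}.$$
Thus $\partial\lambda_j^1=\partial\lambda_j^0=\partial f_j$, and the left side of (b) is $\partial f_{p+1}\otimes1$. This includes the case $q=p+1$. The same identity gives
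$$\rho^\epsilon=(-1)^\epsilon e_{p+1}f_{p+1}\otimes1=(-1)^{p+1+\epsilon}\partial f_{p+1}\otimes 1.$$

(c) Write $\lambda_p^\epsilon=\mu f_{p+1}$ and $\partial=(-1)^pe_p+\sum_{u>p}(-1)^u\partial_u$. We have $f_{p+1}\partial_u=\partial_uf_{p+2}$ for $u\le p+1$, and $f_{p+1}\partial_u=f_{p+1}$ for $u\ge p+2$. So the terms with $u\ge p+2$ cancel in $\pi^\epsilon_{p,q}\delta_p-(1\otimes\partial)\pi^\epsilon_{p,q+1}$, leaving
$$
(-1)^p\Big(\mu(e_p-\partial_{p+2})f_{p+2}\otimes e_p-\mu(\partial_{p+1}-\partial_{p+2})f_{p+2}\otimes\partial_{p+1}\Big).
$$

If $\epsilon=0$, then $\mu=\partial_{p+1}$. The second term vanishes, and
$$\mu(e_p-\partial_{p+2})=\partial_{p+1}(e_p-\partial_{p+1})=-e_{p+1}e_{p+1}.$$
The result is $(-1)^{p+1}e_{p+1}e_{p+1}f_{p+2}\otimes e_p=\rho^0a^0_{p+1}$.

If $\epsilon=1$, then $\mu=e_p$. By (6), $e_p\partial_{p+1}=e_pe_p$ and $e_p\partial_{p+2}=\partial_{p+1}e_p$. Both first factors therefore equal $-e_{p+1}e_pf_{p+2}$. The result is $(-1)^pe_{p+1}e_pf_{p+2}\otimes e_{p+1}=\rho^1a^1_{p+1}$. ∎

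### The homotopy relation

With $r=\min(p,q)$ and $d=r-i$, define $h_{i,\eta}$ by
$$h_{i,\eta}^{p,q}=(-1)^{d(d+1)/2+r(p-r)+\eta r}\,\pi_{p,q}^{d+\eta}\,G_d^{r,\eta}.$$
Then $h_{i,0}=h_i$. Swapping the factors exchanges $a_v^0$ with $a_v^1$, and $\pi^\epsilon_{q,p}$ with $\pi^{\epsilon+1}_{p,q}$. Since $pq+r(p+q)\equiv r \pmod 2$, we get $Th_{i,\eta}t=h_{i,\eta+1}$. So (3) follows from
$$\partial h_{i,\eta}-(-1)^ih_{i,\eta}\delta_0=h_{i-1,\eta+1}+(-1)^ih_{i-1,\eta}. \tag{11}$$
By the same symmetry, it suffices to check (11) for both values of $\eta$ in bidegrees with $p\le q$.

Put $d=p-i$. All terms vanish if $d\le-2$, so assume $d\ge-1$. Write
$$\epsilon=d+\eta,\qquad \kappa=(-1)^{d(d+1)/2+\eta p},\qquad G_j^\eta=G_j^{p,\eta},\qquad \pi^\epsilon=\pi^\epsilon_{p,q}.$$
If $p<q$, Lemma 2(b),(c) and (9) give
$$
\begin{aligned}
(\partial\otimes1)h_{i,\eta}^{p+1,q}&=(-1)^p\kappa\,\rho^\epsilon\big(G_{d+1}^\eta+a_{p+1}^\epsilon G_d^\eta\big),\\
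(-1)^p(1\otimes\partial)h_{i,\eta}^{p,q+1}&=(-1)^p\kappa\,\big(\pi^\epsilon\delta_p-\rho^\epsilon a_{p+1}^\epsilon\big)G_d^\eta.
\end{aligned}
$$
Adding these,
$$(\partial h_{i,\eta})^{p,q}=(-1)^p\kappa\,\big(\pi^\epsilon\delta_pG_d^\eta+\rho^\epsilon G_{d+1}^\eta\big).$$
If $p=q$, then $\rho^\epsilon=0$, and the same equation follows from Lemma 2(a).

Subtract $(-1)^ih^{p,q}_{i,\eta}\delta_0=(-1)^{p+d}\kappa\,\pi^\epsilon G_d^\eta\delta_0$ and use (10). The left side of (11) becomes
$$(-1)^{p+d+1}\kappa\,\pi^\epsilon G_{d+1}^{\eta+1}+(-1)^{p+1}\kappa\,\pi^{\epsilon+1}G_{d+1}^\eta.$$
These two terms are $h^{p,q}_{i-1,\eta+1}$ and $(-1)^ih^{p,q}_{i-1,\eta}$. Both vanish when $i=0$. This proves (11).

### Normalization

Let $J_v\subset E$ be spanned by all $s_ux\otimes s_uy$, together with all $s_ux\otimes y$ and $x\otimes s_uy$ for $u<v$. Thus $J_0$ is the degenerate submodule, and $J_{v-1}\subset J_v$. We use two facts.

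* If $u>j$, then $e_js_u=s_{u-1}e_j$.
* If $u<j$, the terms $\partial_us_u$ and $\partial_{u+1}s_u$ of $e_js_u$ cancel. So $e_js_u$ has image in $\sum_{u'\le u}\operatorname{im}s_{u'}$.

These imply $a_v^\epsilon J_{v-1}\subset J_v$. Generators with $u<v-1$ are covered by the second fact. For $s_ux\otimes s_uy$, use the factor $e_v$ if $u=v-1$, the factor $e_{v-1}$ if $u=v$, and both factors if $u>v$.

The indices in (2) increase strictly, so $G_d^{r,0}J_0\subset J_r$. For $u<r$ we have $f_{r+1}s_u=s_uf_r$. The second fact then shows that $\lambda_r^0s_u$ and $\lambda_r^1s_u$ have degenerate image. Since $\pi^\epsilon_{p,q}$ leaves the other factor unchanged, it sends $J_r$ to sums of tensors with a degenerate factor. Hence $h_i$ descends to normalized chains.

### Counting

There are $\binom rd=\binom ri$ summands in (2). With $\alpha=\lceil i/2\rceil$ and $\beta=\lfloor i/2\rfloor$, the number (1) is at least
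$$\prod_{j=1}^d\Big(1+\frac\alpha j\Big)\Big(1+\frac\beta j\Big)\ \ge\ \prod_{j=1}^d\Big(1+\frac ij\Big)=\binom ri.$$
The displayed inequality is strict if $d,\beta\ge1$.

For fixed $m$ we have $\max(p,q)=m-d$. A pair $(r,d)$ thus corresponds to one bidegree if $r+d=m$, and to two if $r+d<m$. Since $\sum_{r+d=s}\binom rd=F_{s+1}$, the total is
$$F_{m+1}+2\sum_{s<m}F_{s+1}=F_{m+4}-2. \qquad ∎$$

## 4. Proof of Theorem B

### Squares

By acyclic models, every natural higher diagonal approximation computes $Sq^d[c]$ as $[(c\otimes c)D_{n-d}]$. Putting $p=q=n$ in (2) and reducing mod 2 gives (4).

### Odd primes

Let $C=\langle\zeta\rangle$ be cyclic of order $\ell$, and put $\mathsf N=\sum_g\zeta^g$. Let $W$ be its standard free resolution over $\mathbb F$, with generators $w_i$ and
$$\partial w_{2j+1}=(\zeta-1)w_{2j},\qquad \partial w_{2j}=\mathsf Nw_{2j-1}.$$
We set $w_i=0$ for $i<0$.

Take $E=K^{\otimes\ell}$, with $\zeta$ moving factor $g$ to position $g+1$. Then $E_m=0$ for $m<n$, and $E_n=\mathbb F$.

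We use the classical construction of reduced powers [May, §§7–8; SE, Ch. VII]. The equivariant Eilenberg–Zilber map, followed by $\iota^{\otimes\ell}$, is a $C$-invariant cocycle $\phi:W\otimes E\to\mathbb F$ of degree $\ell n$. There is a unit $\nu$, depending only on $n$ and $\ell$, such that for every $k\geq0$ the class $P^k[\iota]$ is represented by
$$c\longmapsto(-1)^k\nu\,\phi\big(w_{(n-2k)(\ell-1)}\otimes c^{\otimes\ell}\big). \tag{12}$$
Moreover, $P^0=1$.

Let $L$ be the augmented bar resolution. So $L_j$ has basis the words $(g_1,\dots,g_j)$ in $\mathbb Z/\ell$, with $L_0=\mathbb F$. Its differential is the alternating sum of omissions, and $\zeta$ adds $1$ to every letter. The complex $L$ is acyclic. We compare two equivariant chain maps $E_{n+*}\to L_*$, each equal to the identity in degree $0$.

**The first map.** For $y\in E_{n+j}$, put
$$\Phi(y)=\sum_{S_1,\dots,S_j\in\mathcal S}M^n(S_1,\dots,S_j)(y)\cdot\big(b(S_1),\dots,b(S_j)\big).$$
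The cocycle condition says that $e_{n+1}=0$ on $K_{n+1}$. Hence $\partial_{n+1}=e_n$ there, and $\delta_n=0$ on $E_{n+1}$. Lemma 1 now shows that $\Phi$ is a chain map. It is equivariant because $b(S+1)=b(S)+1$.

**The second map.** Let $\widetilde W$ be the augmented complex with $\widetilde W_0=\mathbb F$ and $\widetilde W_j=W_{j-1}$. For $j\geq 1$, put $z_j=-w_{j-1}$ if $j$ is odd, and $z_j=\zeta^{-1}w_{j-1}$ if $j$ is even. Then $\partial z_1=-1$, and
$$\partial z_{j+1}=\begin{cases}(\zeta^{-1}-1)z_j&j\text{ odd},\\ -\mathsf Nz_j&j\text{ even}.\end{cases}$$
For $y\in E_{n+j}$ and $i=(\ell-1)n-j$, define
$$
\psi(y)=\begin{cases}\nu\,\phi(w_i\otimes y)&j=0,\\ \nu\sum_g\phi(\zeta^gw_i\otimes y)\,\zeta^gz_j&j>0.\end{cases}
$$
Invariance of $\phi$ makes $\psi$ equivariant. Since $i\equiv j\pmod2$, the cocycle condition reads
$$\phi(\zeta^gw_i\otimes\delta_0y)=-(-1)^j\phi(\zeta^g\partial w_i\otimes y)\qquad(y\in E_{n+j+1}).$$
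Substituting $\partial w_i$ and reindexing $g$ gives $\psi\delta_0=\partial\psi$. Since $P^0=1$, the map $\psi$ is the identity in degree $0$.

Define an equivariant chain map $\sigma:\widetilde W\to L$, equal to the identity in degree $0$, by letting $\sigma(w_j)$ be $\sigma(\partial w_j)$ with the letter $0$ prefixed to every word. Here $\partial w_0=1$ in $\widetilde W$. The second map is $\sigma\psi$.

For even $d$, discard the words of $\sigma(w_{d-1})$ that have two equal adjacent letters. What remains is the sum of all words starting at $0$ whose successive differences have the form
$$1,\ u_1,\ 1,\ \dots,\ u_{d/2-1},\ 1.$$
The function $\omega$ vanishes on the discarded words, and $\sum_u\gamma(u,1)=1$. Therefore
$$\omega(\sigma w_{d-1})=1. \tag{13}$$

**Comparison.** By the Dold–Kan correspondence, $K$ is the reduced free simplicial vector space on $\Delta^n/\partial\Delta^n$. So $E$ is the reduced free simplicial vector space on its $\ell$-th smash power.

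A simplex of this smash power fixed by $C$ is diagonal, hence degenerate in dimensions above $n$. Thus the normalized complex of $E$ is $\mathbb F[C]$-free above degree $n$. It is naturally, and so equivariantly, homotopy equivalent to $E$. As $L$ is acyclic, the comparison theorem for resolutions shows that $\Phi$ and $\sigma\psi$ are equivariantly homotopic.

The function $\omega$ is an invariant cocycle on $L$. Indeed, it is the cup product of the standard 1-cocycle of $\mathbb Z/\ell$ with copies of the carry 2-cocycle. Hence $\Omega(\mathsf Nz)=\omega(z)$ defines a cocycle of degree $d$ on the invariants $L^C$. Concretely, $\Omega$ applies $\omega$ to the part consisting of words with first letter $0$.

The assignment $[c]\mapsto c^{\otimes\ell}$ is a chain map from the simplicial chains of $K$ to $E^C$. So the cocycles
$$c\mapsto\Omega\Phi(c^{\otimes\ell})\qquad\text{and}\qquad c\mapsto\Omega\sigma\psi(c^{\otimes\ell})$$
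are cohomologous. The first is $(-1)^k$ times (5). By (13), the second is $(-1)^k$ times (12). This proves (b).

### Cost

For $0\le u_1\le\dots\le u_d\le n$ and $0\le j\le d$, put
$$R_j(u)=c(\partial_{u_d}\cdots\partial_{u_{j+1}}e_{u_j}\cdots e_{u_1}x).$$
Each table $R_j$ has $\binom{n+d}{d}$ entries. An entry of $R_0$ is a single value of $c$. With $u_0=0$, equation (6) gives
$$
R_j(u)=\begin{cases}R_{j-1}(u)&u_j=u_{j-1},\\ R_{j-1}(u)-R_j(u_1,\dots,u_j-1,\dots,u_d)&u_j>u_{j-1}.\end{cases}
$$
So $R_d$ is computed with at most $d\binom{n+d}{d}$ subtractions.

Every factor in (4) is an entry of $R_d$, which completes (a). Every factor in (5) either is an entry of $R_d$, or contains $e_{v-1}e_v$ and vanishes. For fixed $k$ and $\ell$, formula (5) has $O(n^d)$ products, so it costs $O(n^d)$ steps.

The Bockstein costs $O(n)$ steps: lift the values of $c$, form their alternating sum modulo $\ell^2$, and divide by $\ell$.

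Suppose $\theta_1,\theta_2$ have degrees $d_1,d_2$ and satisfy (c). Evaluate $\theta_2$ on the $O(n^{d_1})$ faces of codimension $d_1$, and then evaluate $\theta_1$. This computes $\theta_1\theta_2$ in $O(n^{d_1+d_2})$ steps. The operations already treated generate the Steenrod algebra, so (c) follows. ∎

## 5. Lower bounds

### Cycles supported on a box

Let $m=n+d$. For $c\in K_m$ and a $d$-element set $U\subset\{0,\dots,m\}$, write $c[U]$ for the value of $c$ on the face omitting $U$. The face $\partial_uc$ consists of the values $c[U]$ with $u\in U$.

A *box* is a sequence $B=(B_1,\dots,B_d)$ of three-element subsets of $\{0,\dots,m\}$, with every element of $B_j$ smaller than every element of $B_{j+1}$. A *transversal* is a set consisting of one element of each $B_j$. Let $Z_B\subset K_m$ consist of the cocycles with $c[U]=0$ unless $U$ is a transversal. For $d=0$, this means $Z_B=K_n$.

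For a function $c(u_1,\dots,u_d)$ on transversals, extended by zero, the cocycle condition is
$$\sum_{u_j\in B_j}(-1)^{u_j}c(u_1,\dots,u_d)=0\qquad(1\le j\le d). \tag{14}$$

**Lemma 3.** *Let $G$ be a functor from finite-dimensional $\mathbb F$-vector spaces to $\mathbb F$-vector spaces, with $G(0)=0$. Let $0\le d<n$, and let $B$ be any box. Then every class in $H_{n+d}(G(K))$ is represented by an element $z\in G(Z_B)$ with $\partial_uz=0$ for every $u$.*

*Proof.* We use induction on $d$, for all $G$ at once. The case $d=0$ holds because $K_{n-1}=0$.

For $d\ge1$, consider the cross-effect
$$G_2(V,V')=\ker\big(G(V\oplus V')\to G(V)\oplus G(V')\big).$$
It vanishes if either argument is zero. Consequently $G_2(f,f')=0$ if either linear map is zero. Addition induces a natural map $\nabla:G_2(V,V)\to G(V)$. Let $G'$ be its image and $G''$ its kernel.

The functor $G/G'$ is additive. To see this, let $\Delta,i_1,i_2:V\to V\oplus V$ be the diagonal and the two inclusions. For $y\in G(V)$, the element $G(\Delta)y-G(i_1)y-G(i_2)y$ lies in $G_2(V,V)$. Applying $\nabla G_2(f,f')$ shows that $G(f+f')y-G(f)y-G(f')y$ lies in $G'$.

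As a chain complex, $K$ is homotopy equivalent to $\mathbb F$ in degree $n$. Additivity therefore gives $H_m((G/G')(K))=0$, so
$$H_m(G'(K))\to H_m(G(K))\quad\text{is surjective.} \tag{15}$$

By the Eilenberg–Zilber–Cartier theorem [DP, §2], the diagonal of a bisimplicial module has the homology of its total complex. The total complex of $G_2(K_\bullet,K_\bullet)$ vanishes below degree $2n$, and $m<2n$. Hence $H_m(G_2(K,K))=0$, so the connecting map
$$H_m(G'(K))\to H_{m-1}(G''(K))\quad\text{is injective.} \tag{16}$$

Take $\xi\in H_m(G'(K))$, and put $B'=(B_1,\dots,B_{d-1})$. By induction, the image of $\xi$ under (16) is represented by some $y\in G''(Z_{B'})$ all of whose faces vanish.

Write $B_d=\{v,v_0,v_1\}$. For $s=0,1$, define a linear map $\chi_s:Z_{B'}\to Z_B$ by
$$(\chi_sc)(U',v)=c(U'),\qquad(\chi_sc)(U',v_s)=-(-1)^{v+v_s}c(U'),\qquad(\chi_sc)(U',v_{1-s})=0.$$
The result is a cocycle by (14). The faces of $\tilde y=G_2(\chi_0,\chi_1)y$ are as follows.

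* The maps $\partial_v\chi_s$ are the inclusion of $Z_{B'}$, so $\partial_v\tilde y=y$.
* We have $\partial_{v_0}\chi_1=0$ and $\partial_{v_1}\chi_0=0$, so $\partial_{v_0}\tilde y=\partial_{v_1}\tilde y=0$.
* If $u$ lies in a block of $B'$, then $\partial_u\chi_s$ vanishes on $\ker(\partial_u|_{Z_{B'}})$. It therefore factors through $\partial_u$, and $\partial_uy=0$ gives $\partial_u\tilde y=0$.
* If $u$ lies in no block of $B$, then $\partial_u\chi_s=0$, so $\partial_u\tilde y=0$.

Since $\nabla y=0$, every face of $z=\nabla\tilde y\in G'(Z_B)$ vanishes. The connecting map sends $[z]$ to $(-1)^v[y]$. By (16), $(-1)^vz$ represents $\xi$. Statement (15) finishes the proof. ∎

### Proof of Theorem C

Let $G(V)$ be the space of formal $\mathbb F$-linear combinations of elements of $V$ with coefficient sum zero. Then $H_*(G(K))$ is the reduced homology of $K(\mathbb F,n)$.

For $n>d$, the map $\theta\mapsto\theta[\iota]$ is injective on the degree $d$ part of the Steenrod algebra, by the theorems of Serre and Cartan. Let $Q$ be a formula for $\theta\neq0$, extended linearly to chains. By Lemma 3, for every box $B$ there is an element $z$ with
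$$z\in G(Z_B),\qquad\partial_uz=0\ \text{ for all }u,\qquad Q(z)\ne0. \tag{17}$$
In particular, $Q$ is not constant on $Z_B$.

**(a)** Run the algorithm on $c=0$. Let $\mathcal H$ be the set of all $U$ for which it does not read $c[U]$. If $\mathcal H$ contained all transversals of a box $B$, the algorithm would give the same answer throughout $Z_B$. So this never happens.

We use the following theorem of Erdős [Er], which is trivial for $d=1$. A $d$-uniform hypergraph on $m+1$ vertices with no complete $d$-partite subhypergraph with parts of size three has $o(m^d)$ edges.

Divide $\{0,\dots,m\}$ into $s$ nearly equal intervals, and fix $d$ of them. Consider the members of $\mathcal H$ with one vertex in each of these $d$ intervals. In a complete $d$-partite subhypergraph of these, each part lies in its own interval. Parts of size three would therefore form a box. So there are only $o(m^d)$ such members.

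The $d$-sets with two vertices in one interval number $O_d(m^d/s)$. Letting first $m$ and then $s$ tend to infinity gives $|\mathcal H|=o(m^d)$. The algorithm thus reads $\binom{m+1}{d}-o(m^d)$ values.

**(b)** Fix a box $B$, and take $z$ as in (17). Some monomial $\mu$ of $Q$ has $\mu(z)\ne0$. This monomial is nonconstant, and every variable $c[U]$ in it is indexed by a transversal of $B$.

If all these sets $U$ contained a common vertex $u$, then $\mu$ would be a function of $\partial_uc$. Since $\partial_uz=0$, this would give $\mu(z)=0$. So their union contains at least two elements of each $B_j$, and at least $2d$ elements altogether.

Boxes correspond bijectively to subsets of $\{0,\dots,m\}$ of size $3d$. A given monomial can therefore serve at most $\binom{m+1-2d}{d}$ boxes. The number of monomials is at least
$$\binom{m+1}{3d}\Big/\binom{m+1-2d}{d}=\binom{m+1}{2d}\Big/\binom{3d}{d}.\qquad ∎$$

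### Proof of Proposition D

Work mod 2. For disjoint $A,A'\subset\{0,\dots,m\}$ with $|A\cup A'|=m-i$, let $\alpha(A,A')$ be the coefficient in $D_i[0,\dots,m]$ of the tensor whose factors omit $A$ and $A'$. We have $\alpha(\emptyset,\emptyset)=1$ because $Sq^0=1$.

Every term of $D_{i+1}\partial[0,\dots,m]$ omits a common vertex from both factors. For nonempty $U=A\sqcup A'$, the relation $\partial D_{i+1}+D_{i+1}\partial=(1+T)D_i$ therefore gives
$$\alpha(A,A')+\alpha(A',A)=\sum_{v\in U}\alpha(A\setminus v,A'\setminus v).$$

Put $\Sigma(U)=\sum_{A\sqcup A'=U}\alpha(A,A')$. Fix $u\in U$, and sum the relation over the partitions with $u\in A$. The left side gives $\Sigma(U)$. On the right, the terms with $v\ne u$ occur twice, and those with $v=u$ give $\Sigma(U\setminus u)$.

By induction, $\Sigma(U)=1$ whenever $|U|\le m$. So each of the $\binom{m+1}{m-i}=\binom{m+1}{i+1}$ sets $U$ of size $m-i$ contributes at least one term. ∎
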